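\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\ep{\mathbf e_p}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cV{\mathcal V}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\mand{\qquad\mbox{and}\qquad}

\begin{document}

\title[M\"obius orbits of small period]{M\"obius Orbits of Small Period at Consecutive and Prime Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider orbits of a map $x\mapsto (ax+b)/(cx+d)$, $c\ne0$, over a field of $p$ elements, with period as small as $p^\eps$. We show that exponential sums along such an orbit, at consecutive and at prime times, admit a power saving for almost all frequencies in any arithmetic progression of length $p^\eps$. We also show that a polylogarithmic number of distinct consecutive terms never fits in an interval of length $p^{1-\delta}$. Results of this strength previously required a period above $p^{1/2}$. They follow from a new bound for the number of points of a curve in a box of side $p^{1-\delta}$, which also applies to small subgroups of elliptic curves.
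\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

Let $p$ be a large prime and let
$$
\psi(x)=\frac{ax+b}{cx+d},\qquad a,b,c,d\in\F_p,\quad ad\ne bc,\quad c\ne 0 .
$$
This map permutes the projective line $\PP^1(\F_p)$. We fix $u_0\in\F_p$, denote the size of its orbit by $t$, and put
$$
u_n=\psi^n(u_0),\qquad n\in\Z .
$$
In all sums and counts the value $\infty$ is read as $0$; see Section~\ref{sec:rem} for the other usual convention. Up to an affine change of variable, $(u_n)$ is the inversive congruential generator of pseudorandom numbers. Its distribution at consecutive and at prime times is governed by the sums
$$
S_h(N)=\sum_{n\le N}\ep(hu_n)\mand T_h(N)=\sum_{\substack{\ell\le N\\ \ell\text{ prime}}}\ep(hu_\ell),
$$
where $\ep(z)=\exp(2\pi i z/p)$.

The Weil bound gives a power saving for $S_h(N)$, $h\ne0$, once $t,N\ge p^{1/2+\eps}$, see~\cite{NiSh1,AbSh}. M\'erai and Shparlinski~\cite{MeSh1} have obtained a power saving for $T_h(N)$ when $t\ge p^{3/4+\eps}$ and $N$ is a large power of $p$. They also note that the Generalised Riemann Hypothesis lowers $3/4$ to $1/2$. In~\cite{MeSh1}, and again in~\cite{MeSh2}, they name as the main open problem that of proving anything nontrivial about these sums for $t<p^{1/2}$. The sum-product method of Bourgain, Glibichuk and Konyagin~\cite{BGK} handles the linear map $x\mapsto gx$ for all periods $t\ge p^\eps$. However, it relies on the invariance of the sums under $h\mapsto gh$, which has no counterpart here.

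Short orbits can be treated by averaging over a very large family, for instance over all initial values~\cite{NiSh2}. Similarly, the Parseval identity controls the mean value of $S_h(N)$ over $H$ frequencies, but only if $H\min\{N,t\}$ exceeds $p$.

The same threshold appears in a more basic question: how short can an interval containing $u_1,\ldots,u_N$ be, where $N\le t$? Gutierrez and Shparlinski~\cite{GuSh} have shown that its length is $p^{1+o(1)}$ for $N\ge p^{1/2+\eps}$, and have given a weaker bound for smaller $N$. The estimate of Cilleruelo and Garaev~\cite{CiGa} for modular hyperbolas yields the lower bound $N^{3/4}p^{1/4+o(1)}$ for $N\ge p^\eps$. We refer to~\cite{CCGHSZ} for related work on curves in small boxes. If $\psi$ has a double fixed point, then the $u_n$ are, up to an affine map, the reciprocals of consecutive integers. Much more is known in this case by the work of Bourgain and Garaev~\cite{BoGa}, but the period is then $p$.

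\subsection{Our results and approach}

Our main result applies to all periods $t\ge p^\eps$ and needs only $p^\eps$ frequencies.

\begin{theorem}\label{thm:mean}
For every $\eps>0$ there is $\eta>0$ such that, if $t,N,H\ge p^\eps$ and $\cH\subseteq\F_p$ is an arithmetic progression with $H$ elements, then
$$
\frac1H\sum_{h\in\cH}|S_h(N)|^2\ll N^2p^{-\eta}\mand
\frac1H\sum_{h\in\cH}|T_h(N)|^2\ll \pi(N)^2p^{-\eta}.
$$
\end{theorem}

Thus $|T_h(N)|\le \pi(N)p^{-\eta/4}$ for all but $O(Hp^{-\eta/2})$ elements $h\in\cH$. We stress that the theorem does not give cancellation for one prescribed $h$. That part of the problem remains open.

The sequence $(hu_n)$ is an orbit of the M\"obius map $x\mapsto h\psi(x/h)$. The next result shows that almost all members of any short family of such orbits are uniformly distributed at prime times, in every dimension.

\begin{cor}\label{cor:disc}
Fix $m\ge1$, and let $D_h(N)$ be the discrepancy modulo $1$ of the points $(hu_\ell/p,\ldots,hu_{\ell+m-1}/p)$, where $\ell\le N$ is prime. Under the hypotheses of Theorem~\ref{thm:mean},
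$$
\frac1H\sum_{h\in\cH}D_h(N)\ll p^{-\eta},
$$
where $\eta>0$ depends only on $\eps$ and $m$.
\end{cor}

The next two results involve no averaging.

\begin{theorem}\label{thm:conc}
For every $\eps>0$ there is $\eta>0$ such that, if $t,N\ge p^\eps$, then for every $h\in\F_p^*$ and every interval $I$ of length at most $p^{1-\eps}$,
\begin{align*}
\#\{n\le N:~hu_n\in I\}&\ll Np^{-\eta},\\
\#\{\ell\le N:~\ell\text{ prime},\ hu_\ell\in I\}&\ll \pi(N)p^{-\eta}.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:diam}
For every $\delta>0$ there is $C>0$ such that the following holds for sufficiently large $p$. If $t,N\ge(\log p)^C$ and $h\in\F_p^*$, then no interval of length $p^{1-\delta}$ contains all of $hu_1,\ldots,hu_N$, and
$$
|S_h(N)|\le N\left(1-p^{-\delta}\right).
$$
\end{theorem}

The range of $N$ in Theorem~\ref{thm:diam} is optimal apart from the value of $C$, see Section~\ref{sec:rem}.

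The method also applies to other algebraic groups of dimension one, and to arbitrary subsets of them.

\begin{theorem}\label{thm:group}
For every $\eps>0$ and $\Delta\ge1$ there is $\eta>0$ with the following property. Let $(G,*)$ be $\F_p$, $\F_p^*$, or the group of $\F_p$-points of an elliptic curve. Let $f$ be a rational function on $G$, defined over $\F_p$ and of degree at most $\Delta$. In the three cases assume, respectively, that $f$ is not a polynomial, not a Laurent polynomial, and not constant. Then for any $\cA,\cB\subseteq G$ with $\#\cA,\#\cB\ge p^\eps$, any complex weights $|w(x,y)|\le1$ and any progression $\cH\subseteq\F_p$ with $H\ge p^\eps$ elements,
$$
\frac1H\sum_{h\in\cH}\left|\sum_{x\in\cA}\sum_{y\in\cB}w(x,y)\,\ep(hf(x*y))\right|^2\ll(\#\cA\,\#\cB)^2p^{-\eta}.
$$
\end{theorem}

Taking $\cA$ to be a coset of a subgroup $\cB$, we obtain a power saving, for almost all $h\in\cH$, for the sum of $\ep(hf(x))$ over any coset of size at least $p^\eps$. For elliptic curves, the bound of Kohel and Shparlinski~\cite{KoSh} on individual sums requires size greater than $p^{1/2}$.

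All these results rest on the following estimate.

\begin{theorem}\label{thm:box}
For every $0<\delta<1$ and every integer $\Delta\ge1$ there is an integer $k\ge2$, bounded by an absolute constant times $\delta^{-1}\log(2\Delta/\delta)$, with the following property. Let $\cC$ be the projective line or an elliptic curve over $\F_p$. Let $s\ge5$ be an integer and put $R=s^k$. Suppose that $f_1,\ldots,f_R\in\F_p(\cC)$ have degree at most $\Delta$ and that $1,f_1,\ldots,f_R$ are linearly independent. Then for any intervals $I_1,\ldots,I_R$ of length at most $p^{1-\delta}$,
$$
\#\{P\in\cC(\F_p):~f_i(P)\in I_i,\ i=1,\ldots,R\}\ll p^{3k/s}(R\log p)^{2k^2}.
$$
The implied constant depends only on $\delta$ and $\Delta$.
\end{theorem}

The Weil bound counts these points with an error term of at least $p^{1/2}$, however large $R$ is. Theorem~\ref{thm:box} gives $O(p^\eps)$ for a suitable constant $s$, and a power of $\log p$ for $s=\lceil\log p\rceil$.

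The proof has two stages. First we lift the points in the box to $\Z^R$ and show that any $k$ of their coordinates satisfy a multilinear equation over $\Z$. This is a form of the method of Coppersmith~\cite{Cop}. It was applied to the functions $1/(x+y_i)$ by Boneh, Halevi and Howgrave-Graham~\cite{BHH}. The discovery that it produces equations for arbitrarily small $\delta$ is due to Xu, Sarkar, Hu, Wang and Pan~\cite{XSHWP}; see~\cite{XSWH} for elliptic curves. Their algorithms assume heuristically that the resulting equations determine the unknown point.

The second stage, which is the main new step, needs no such assumption. The equations confine the lifted points to a few $q$-adic analytic pieces of dimension $k-1$, for suitable auxiliary primes $q$. Since $R$ is much larger than $k$, the points on each piece lie in a hyperplane, as in the determinant method of Bombieri and Pila~\cite{BoPi} and Heath-Brown~\cite{HB}. Modulo $p$, a hyperplane meets our curve in few points.

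To pass to orbits we use that the iterates of $\psi$ have degree one and that the first $t$ of them have distinct poles.

\subsection{Notation}

We write $U\ll V$ or $U=O(V)$ if $|U|$ is at most a constant multiple of $V$. Implied constants may depend on $\eps$, $\delta$, $\Delta$, $m$ and $k$, but never on $p$, $\psi$, $u_0$ or $s$. We assume that $0<\eps,\delta<1$ and that $p$ is large in terms of the fixed parameters. As usual, $\pi(N)$ is the number of primes up to $N$, and $\|\xi\|$ is the distance from $\xi$ to the nearest integer.

An \emph{interval of length $M$} in $\F_p$ is the set of residues of the integers in a real interval of length $M$. The \emph{degree} of a function on a curve is the number of its poles over $\overline\F_p$, counted with multiplicity. A polynomial is \emph{multilinear} if it has degree at most one in each variable. For a set $T$ of indices we put $\partial_T=\prod_{i\in T}\partial/\partial Z_i$.

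\section{Tools from Diophantine analysis}

\subsection{Multilinear relations}

We first turn congruences into an equation.

\begin{lemma}\label{lem:multi}
For $\delta$ and $\Delta$ as in Theorem~\ref{thm:box} there is an integer $k\ge2$, of the size stated there, such that the following holds. Let $A_i,B_i\in\F_p[X,Y]$, $i=1,\ldots,k$, have degree at most $\Delta$. Then there is a nonzero multilinear polynomial $F\in\Z[Z_1,\ldots,Z_k]$, with coefficients of absolute value at most $p$, which vanishes at every $z\in\Z^k$ satisfying
\begin{equation}\label{eq:cong}
|z_i|\le p^{1-\delta},\qquad B_i(x)\ne0,\qquad z_i\equiv A_i(x)/B_i(x)\pmod p
\end{equation}
for some $x\in\F_p^2$ and all $i=1,\ldots,k$.
\end{lemma}

\begin{proof}
Choose an integer $D$ with
\begin{equation}\label{eq:D}
\delta D>4\mand 2^{\lfloor\delta D/2\rfloor}\ge D(3\Delta D+1)^2 .
\end{equation}
We can take $D$ of order $\delta^{-1}\log(2\Delta/\delta)$. Put
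$$
k=3D,\qquad \mu=D-\lfloor\delta D/2\rfloor,\qquad U=\binom kD .
$$
We look for $F$ in the form
$$
F=\sum_{\substack{S\subseteq\{1,\ldots,k\}\\ \#S=D}}c_S\prod_{i\in S}Z_i,
$$
with $U$ unknown integers $c_S$.

Lift $A_i$ and $B_i$ to $\Z[X,Y]$ without increasing their degrees. Since $F$ is multilinear,
$$
G_T=B_1\cdots B_k\cdot(\partial_TF)(A_1/B_1,\ldots,A_k/B_k)
$$
is a polynomial in $\Z[X,Y]$ of degree at most $\Delta k$. Its coefficients are integral linear forms in the $c_S$. We require that
\begin{equation}\label{eq:GT}
\text{all coefficients of $G_T$ be divisible by $p^\mu$ whenever $\#T<\mu$.}
\end{equation}
For $1\le j\le D$ we have $\binom k{j-1}\le\frac12\binom kj$. By~\eqref{eq:D}, the number $E$ of congruences in~\eqref{eq:GT} therefore satisfies
$$
E\le(\Delta k+1)^2\sum_{j<\mu}\binom kj\le(\Delta k+1)^2\,2^{\mu-D}U\le U/D .
$$
Hence $p^{\mu E}<(p+1)^U$. By the pigeonhole principle, \eqref{eq:GT} has a nonzero solution with $|c_S|\le p$ for all $S$.

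Now suppose that~\eqref{eq:cong} holds, and lift $x$ to $\Z^2$. The rational numbers $\gamma_i=A_i(x)/B_i(x)$ are $p$-adic integers, and $z_i\equiv\gamma_i\pmod p$. Taylor's formula gives
$$
F(z)=\sum_{T\subseteq\{1,\ldots,k\}}(\partial_TF)(\gamma_1,\ldots,\gamma_k)\prod_{i\in T}(z_i-\gamma_i).
$$
If $\#T<\mu$, the first factor is divisible by $p^\mu$ in $\Z_p$, by~\eqref{eq:GT}. If $\#T\ge\mu$, the product is divisible by $p^\mu$. Thus $p^\mu\mid F(z)$. On the other hand $1+(1-\delta)D<\mu-1$, because $\delta D>4$. So for $p>2^k$ we have
$$
|F(z)|\le 2^kp^{1+(1-\delta)D}<p^\mu ,
$$
and therefore $F(z)=0$.
\end{proof}

\subsection{Covering by hyperplanes}

Next we show that sufficiently many multilinear relations force linear ones.

\begin{lemma}\label{lem:cover}
Let $k\ge2$ and $s\ge5$ be integers, let $R=s^k$, and assume that $R^k\le p^{1/2}$. Let $\cZ\subseteq\Z^R\cap[0,p]^R$. Suppose that for every $k$-element set $J\subseteq\{1,\ldots,R\}$ there is a nonzero multilinear polynomial $F_J\in\Z[Z_j:j\in J]$, with coefficients of absolute value at most $p$, which vanishes on $\cZ$. Then $\cZ$ can be covered by
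$$
O\left(p^{3k/s}(R^{k+1}\log p)^k\right)
$$
hyperplanes $\lambda\cdot z=0$ with $\lambda\in\Z^R$, $\lambda\not\equiv0\pmod p$.
\end{lemma}

\begin{proof}
After division by its content, each $F_J$ is nonzero modulo every prime. Let $\cG$ be the set of all polynomials $\partial_TF_J$ with $T\subseteq J$. Then $\#\cG\le(2R)^k$.

\smallskip
\emph{Step 1: auxiliary primes.}
For $z\in\cZ$ and $G\in\cG$ we have $|G(z)|\le2^kp^{k+1}\le p^{k+2}$. So for fixed $z$ the product of the nonzero numbers $|G(z)|$ is at most $e^L$, where
$$
L=(k+2)(2R)^k\log p .
$$
Put $Q=\max\{p^{3/s},3L\}$. Our assumptions give $2Q\le p$. By the prime number theorem, the product of the primes in $[Q,2Q]$ is at least $e^{Q/2}>e^L$. Hence to each $z\in\cZ$ we can assign a prime $q\in[Q,2Q]$ such that
\begin{equation}\label{eq:good}
G\in\cG,\quad q\mid G(z)\qquad\Longrightarrow\qquad G(z)=0 .
\end{equation}
We split $\cZ$ into classes according to $q$ and the residue $\alpha\in\F_q^R$ of $z$ modulo $q$.

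\smallskip
\emph{Step 2: the number of classes.}
The residue $\alpha$ lies in the set $\cV_q\subseteq\F_q^R$ of common zeros of the $F_J$. We bound $\#\cV_q$ by a polynomial version of the Sauer--Shelah argument, see~\cite{Sau} for the original.

Fix a monomial order. A monomial that involves all the variables indexed by $J$ is divisible by the leading monomial of $F_J$ modulo $q$, because $F_J$ is multilinear. On $\cV_q$ it thus agrees with a linear combination of smaller monomials. The same is true of a monomial divisible by some $Z_i^q$. Consequently the space of functions $\cV_q\to\F_q$ is spanned by monomials that involve at most $k-1$ variables and have all exponents below $q$. Comparing dimensions, we get $\#\cV_q\le(qR)^{k-1}$. The number of classes is therefore at most
$$
2Q(2QR)^{k-1}\ll p^{3k/s}(R^{k+1}\log p)^k .
$$
It remains to show that each nonempty class $\cZ_{q,\alpha}$ lies in one hyperplane of the required kind.

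\smallskip
\emph{Step 3: parametrisation of a class.}
Let $\cG_\alpha$ consist of those $G\in\cG$ with $G(\alpha)=0$ in $\F_q$. By~\eqref{eq:good}, these polynomials vanish over $\Z$ at all points of $\cZ_{q,\alpha}$. Let $W\subseteq\F_q^R$ be the span of their gradients at $\alpha$.

Given $J$, take a minimal set $T\subseteq J$ with $(\partial_TF_J)(\alpha)\ne0$. Such a set exists because $F_J$ is multilinear and nonzero modulo $q$. It is nonempty because $F_J(\alpha)=0$. For $i\in T$, the polynomial $\partial_{T\setminus\{i\}}F_J$ belongs to $\cG_\alpha$, and its gradient at $\alpha$ is nonzero and supported on $J$. Hence any $k$ standard basis vectors are linearly dependent modulo $W$, and so $\dim W\ge R-k+1$.

Choose $R-k+1$ polynomials in $\cG_\alpha$ whose gradients at $\alpha$ are independent. After reordering the coordinates, we may assume that their Jacobian with respect to $Z_k,\ldots,Z_R$ is nonzero at $\alpha$. Fix $z^0\in\cZ_{q,\alpha}$. The formal implicit function theorem over $\Z_q$, together with the uniqueness statement in Hensel's lemma, gives a vector $\Phi$ of $R$ power series in $k-1$ variables, with coefficients in $\Z_q$, such that
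\begin{equation}\label{eq:Phi}
z=\Phi\left(z_1-z_1^0,\ldots,z_{k-1}-z_{k-1}^0\right),\qquad z\in\cZ_{q,\alpha}.
\end{equation}

\smallskip
\emph{Step 4: the hyperplane.}
Let $\nu$ be the least integer with $q^\nu\ge p^3$. Since $p^{3/s}\le q\le p$, we have $\nu\le s$ and $q^\nu\le p^4$. The arguments of $\Phi$ in~\eqref{eq:Phi} are divisible by $q$. So modulo $q^\nu$ only the monomials of degree less than $\nu$ contribute, and there are at most $s^{k-1}$ of them. Since
$$
p^R>p^{4s^{k-1}}\ge(q^\nu)^{s^{k-1}},
$$
the pigeonhole principle gives a nonzero $\lambda\in\Z^R$, with all $|\lambda_i|<p$, which is orthogonal modulo $q^\nu$ to the coefficient vector of each of these monomials. For $z\in\cZ_{q,\alpha}$ we then have
$$
\lambda\cdot z\equiv0\pmod{q^\nu}\mand|\lambda\cdot z|\le Rp^2<q^\nu .
$$
Thus $\lambda\cdot z=0$. Clearly $\lambda\not\equiv0\pmod p$, and the proof is complete.
\end{proof}

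\section{Points on curves}

Throughout this section $\cC$ is the projective line or an elliptic curve in Weierstrass form over $\F_p$. We regard its affine points as elements of $\F_p^2$, with second coordinate $0$ in the case of the line.

\subsection{Points in a box}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Take $k$ from Lemma~\ref{lem:multi}. If $R^k>p^{1/2}$, the bound is trivial, so we assume the opposite.

A function $f\in\F_p(\cC)$ of degree at most $\Delta$ can be written as $A/B$, with $A\in\F_p[X,Y]$ and $0\ne B\in\F_p[X]$ of degree at most $\Delta$. For the line this is clear. For an elliptic curve, let $B$ be the product of $X-X(P)$ over the affine poles $P$ of $f$, taken with multiplicity. Then $Bf$ is regular away from infinity, where it has a pole of order at most $2\Delta$. It is therefore a polynomial in $X,Y$ of degree at most $\Delta$.

Choose $\beta_i\in\F_p$ such that $I_i-\beta_i$ consists of residues of integers in $[0,p^{1-\delta}]$, and write $f_i-\beta_i=A_i/B_i$ as above. We discard the point at infinity and the at most $2\Delta R$ points at which some $B_i$ vanishes. Each remaining point $P$ that we have to count gives a vector $z\in\Z^R$ with
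$$
0\le z_i\le p^{1-\delta},\qquad z_i\equiv f_i(P)-\beta_i\pmod p .
$$
By Lemma~\ref{lem:multi}, applied to each set of $k$ indices, these vectors satisfy the hypothesis of Lemma~\ref{lem:cover}.

If $z$ lies in one of the resulting hyperplanes $\lambda\cdot z=0$, then $P$ is a zero of $\sum_i\lambda_i(f_i-\beta_i)$. This function is nonzero by linear independence, and has degree at most $\Delta R$. So it has at most $\Delta R$ zeros. The total number of points is thus
$$
O\left(p^{3k/s}R^{k^2+k+1}(\log p)^k\right),
$$
and $k^2+k+1\le2k^2$.
\end{proof}

\subsection{Families with moving poles}

We now combine Theorem~\ref{thm:box} with the counting argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.

\begin{lemma}\label{lem:family}
For every $\eps$ and $\Delta$ there is $\eta\in(0,\eps/2]$ with the following property. Let $f_y\in\F_p(\cC)$, $y\in\cY$, be a finite family of functions of degree at most $\Delta$. Assume that each $f_y$ has a pole $P_y\in\cC(\overline\F_p)$ which is a pole of $f_{y'}$ for at most $\Delta$ indices $y'\in\cY$. Then for any $\cX\subseteq\cC(\F_p)$ with $\#\cX\ge p^\eps$ and any interval $I$ of length at most $p^{1-\eps}$,
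$$
\#\{(x,y)\in\cX\times\cY:~f_y(x)\in I\}\ll\#\cX\,\#\cY\,p^{-\eta}+\#\cX .
$$
\end{lemma}

\begin{proof}
Take $k$ from Theorem~\ref{thm:box} with $\delta=\eps$, and put
$$
s=\lceil8k/\eps\rceil,\qquad R=s^k,\qquad r=\Delta R .
$$
The bound of that theorem is then $O(p^{\eps/2})$.

Consider any $r$ elements of $\cY$. Pick one of them, $y_1$, and remove all indices whose functions have a pole at $P_{y_1}$. Then pick $y_2$ among the rest, and continue. This produces $y_1,\ldots,y_R$ such that $P_{y_i}$ is not a pole of $f_{y_j}$ for $j>i$. The functions $1,f_{y_1},\ldots,f_{y_R}$ are thus linearly independent. Hence only $O(p^{\eps/2})$ points $x$ satisfy $f_y(x)\in I$ for all of the $r$ given indices.

Let $v(x)$ be the number of $y\in\cY$ with $f_y(x)\in I$. Summing over all $r$-element subsets of $\cY$, we obtain
$$
\sum_{\substack{x\in\cX\\ v(x)\ge r}}v(x)^r\ll\sum_{x\in\cX}\binom{v(x)}{r}\ll(\#\cY)^rp^{\eps/2}.
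$$
The H\"older inequality now gives
$$
\sum_{x\in\cX}v(x)\ll\#\cX+\#\cX\,\#\cY\left(p^{\eps/2}/\#\cX\right)^{1/r},
$$
and the result follows with $\eta=\eps/(2r)$.
\end{proof}

\subsection{Orbits}

Let $\sigma$ be a M\"obius map over $\F_p$ if $\cC$ is the line, and the translation by an $\F_p$-point if $\cC$ is an elliptic curve. All points of $\cC(\overline\F_p)$ that are not fixed by $\sigma$ have orbits of the same size, namely the order of $\sigma$. For translations this is obvious. A M\"obius map is conjugate over $\overline\F_p$ to $x\mapsto gx$ or to $x\mapsto x+1$, for which it is again obvious.

\begin{lemma}\label{lem:orbit}
Suppose that $P_0\in\cC(\F_p)$ has an orbit of size $t\ge p^\eps$ under $\sigma$. Let $f\in\F_p(\cC)$ have degree at most $\Delta$ and a pole which is not fixed by $\sigma$. Put $v_n=f(\sigma^nP_0)$, with $\infty$ read as $0$. Then for all $N\ge p^\eps$, all $h\in\F_p^*$ and all intervals $I$ of length at most $p^{1-\eps}$,
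$$
\#\{n\le N:~hv_n\in I\}\ll Np^{-\eta},
$$
with $\eta$ as in Lemma~\ref{lem:family}.
\end{lemma}

\begin{proof}
Put $M=\lceil p^\eps\rceil\le t$. It suffices to prove the bound $O(Mp^{-\eta})$ for each block of $M$ consecutive values of $n$. At most $\Delta$ values in a block correspond to poles of $f$. Let $V$ be the number of the other $n$ in the block with $hv_n\in I$.

Let $P$ be a pole of $f$ not fixed by $\sigma$, and put
$$
f_j=h\,f\circ\sigma^j,\qquad P_j=\sigma^{-j}P,\qquad j=1,\ldots,M .
$$
The point $P_j$ is a pole of $f_{j'}$ exactly when $\sigma^{j'-j}P$ is a pole of $f$. The orbit of $P$ has size $t\ge M$, so this happens for at most $\Delta$ indices $j'$. Thus Lemma~\ref{lem:family} applies to this family.

For each $n$ counted by $V$ and each $j\le M$ we have $f_j(\sigma^{n-j}P_0)\in I$. The integers $n-j$ lie in the union of two blocks of length $M$, and each of these blocks gives a set $\cX$ of $M$ distinct points. Therefore
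$$
VM\ll M^2p^{-\eta}+M,
$$
which gives the result since $\eta\le\eps$.
\end{proof}

\section{Proofs of the main results}

\subsection{Preliminaries}

We need two standard observations. The first is a form of the large sieve.

\begin{lemma}\label{lem:LS}
Let $\theta_n\in\F_p$ and $|w_n|\le1$ for $n$ in a finite set $\cN$. Let $\cH=\{h_0+jh_1:~1\le j\le H\}$, where $h_1\in\F_p^*$ and $H\le p$. If every interval of length $p/H$ contains $h_1\theta_n$ for at most $V$ indices $n$, then
$$
\frac1H\sum_{h\in\cH}\left|\sum_{n\in\cN}w_n\ep(h\theta_n)\right|^2\ll V\,\#\cN .
$$
\end{lemma}

\begin{proof}
Majorise the indicator function of $1\le j\le H$ by $2\max\{0,1-|j|/(2H)\}$ and expand the square. The usual bound for the Fej\'er kernel shows that the left-hand side is
$$
O\left(\sum_{n,n'\in\cN}\left(1+H\|h_1(\theta_n-\theta_{n'})/p\|\right)^{-2}\right).
$$
For fixed $n$, the sum over $n'$ is $O\bigl(V\sum_{i\ge1}i^{-2}\bigr)=O(V)$.
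\end{proof}

\begin{lemma}\label{lem:primes}
Let $p^\eps\le t\le2p$ and $0<\eta\le\eps$. Let $\cN$ be a union of residue classes modulo $t$ which has $O(Np^{-\eta})$ elements in $[1,N]$ for every $N\ge p^\eps$. Then $\cN$ contains $O(\pi(N)p^{-\eta}\log p)$ primes up to $N$ for every $N\ge p^\eps$.
\end{lemma}

\begin{proof}
For $N\le p^4$ this follows from $\pi(N)\gg N/\log p$. Let $N>p^4$. The set $\cN$ consists of $O(tp^{-\eta})$ classes. By the Brun--Titchmarsh inequality~\cite[Theorem~6.6]{IwKow}, each of them contains $O(\pi(N)/\varphi(t))$ primes up to $N$, where $\varphi$ is the Euler function. It remains to note that $t/\varphi(t)\ll\log p$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:mean} and~\ref{thm:conc}}

Let $v_n$ and $\eta$ be as in Lemma~\ref{lem:orbit}; note that $t\le\#\cC(\F_p)\le2p$. By Lemmas~\ref{lem:orbit} and~\ref{lem:primes}, for $h\in\F_p^*$ and any interval $I$ of length at most $p^{1-\eps}$,
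\begin{equation}\label{eq:primeconc}
\#\{\ell\le N:~\ell\text{ prime},\ hv_\ell\in I\}\ll\pi(N)p^{-\eta/2}.
\end{equation}
If $H\ge p^\eps$, then $p/H\le p^{1-\eps}$. Hence Lemma~\ref{lem:LS}, combined with Lemma~\ref{lem:orbit} and with~\eqref{eq:primeconc}, gives
\begin{align}
\frac1H\sum_{h\in\cH}\Bigl|\sum_{n\le N}\ep(hv_n)\Bigr|^2&\ll N^2p^{-\eta},\label{eq:meanS}\\
\frac1H\sum_{h\in\cH}\Bigl|\sum_{\substack{\ell\le N\\ \ell\text{ prime}}}\ep(hv_\ell)\Bigr|^2&\ll\pi(N)^2p^{-\eta/2}.\label{eq:meanT}
\end{align}

Now take $\sigma=\psi$, $P_0=u_0$ and $f(x)=x$. The pole $\infty$ of $f$ is not fixed by $\psi$, since $c\ne0$. Then $v_n=u_n$, and both theorems follow after replacing $\eta$ by $\eta/2$.\qed

\subsection{Proof of Corollary~\ref{cor:disc}}

For a nonzero vector $\lambda=(\lambda_0,\ldots,\lambda_{m-1})\in\Z^m$ with all $|\lambda_i|<p/2$, put
$$
f=\lambda_0\psi^0+\cdots+\lambda_{m-1}\psi^{m-1}.
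$$
The poles $\psi^{-i}(\infty)$, $0\le i<m$, are distinct and are not fixed by $\psi$. So Lemma~\ref{lem:orbit} applies to $f$ with $\Delta=m$.

We have $v_n=\sum_i\lambda_iu_{n+i}$ outside at most $m$ residue classes modulo $t$. By Lemma~\ref{lem:primes}, these classes contain $O(\pi(N)p^{-\eps/2})$ primes up to $N$. Thus~\eqref{eq:meanT} and the Cauchy inequality give
$$
\frac1H\sum_{h\in\cH}\Bigl|\sum_{\substack{\ell\le N\\ \ell\text{ prime}}}\ep\Bigl(h\sum_{i=0}^{m-1}\lambda_iu_{\ell+i}\Bigr)\Bigr|\ll\pi(N)p^{-\eta/4}
$$
uniformly in $\lambda$. By the Erd\H{o}s--Tur\'an--Koksma inequality~\cite[Theorem~1.21]{DrTi}, the mean value of $D_h(N)$ is $O(p^{-\eta/4}(\log p)^m)$.\qed

\subsection{Proof of Theorem~\ref{thm:diam}}

We apply Theorem~\ref{thm:box} with $\Delta=1$, with $\delta/3$ in place of $\delta$, and with $s=\lceil\log p\rceil$. Then $R\ll(\log p)^k$, and the bound of that theorem is $O\bigl((\log p)^{2k^2(k+1)}\bigr)$. Put
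$$
C=2k^2(k+1)+1\mand L=\lceil(\log p)^C\rceil ,
$$
so that $L\le\min\{t,N\}$.

We claim that no $L$ consecutive terms $hu_{K+1},\ldots,hu_{K+L}$ lie in an interval $I$ of length $p^{1-\delta/3}$. Suppose that they do. The functions $f_j=h\psi^j$, $1\le j\le R$, have distinct poles, so together with $1$ they are linearly independent. Consider the $L-R$ distinct points $\psi^n(u_0)$, $K\le n<K+L-R$. At most $R$ of them are poles of some $f_j$, and all the others satisfy $f_j(x)\in I$ for every $j$. Hence
$$
L-2R\ll(\log p)^{C-1},
$$
which is false for large $p$. This proves the claim, and with it the first assertion.

Next, write $S_h(N)=|S_h(N)|\exp(2\pi i\xi)$ with real $\xi$. By the claim, at least $\lfloor N/L\rfloor\ge N/(2L)$ integers $n\le N$ satisfy
$$
\|hu_n/p-\xi\|>\tfrac12p^{-\delta/3}.
$$
Since $1-\cos2\pi\vartheta\ge8\|\vartheta\|^2$ for real $\vartheta$, we conclude that
$$
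N-|S_h(N)|=\sum_{n\le N}\bigl(1-\cos2\pi(hu_n/p-\xi)\bigr)\ge\frac NLp^{-2\delta/3}\ge Np^{-\delta}.
$$
This proves the second assertion.\qed

\subsection{Proof of Theorem~\ref{thm:group}}

The hypothesis says that $f$ has a pole $P$ in the group of $\overline\F_p$-points of $G$. Let $h_1$ be the difference of the progression $\cH$, and put $f_y(x)=h_1f(x*y)$ for $y\in\cB$. The point $P*y^{-1}$ is a pole of $f_y$, and it is a pole of $f_{y'}$ for at most $\Delta$ elements $y'$.

By Lemma~\ref{lem:family}, an interval of length $p/H$ contains $h_1f(x*y)$ for $O(\#\cA\,\#\cB\,p^{-\eta})$ pairs $(x,y)\in\cA\times\cB$. The at most $\Delta\,\#\cA$ pairs for which $x*y$ is a pole are absorbed in this bound. Lemma~\ref{lem:LS} completes the proof.\qed

\section{Remarks}\label{sec:rem}

The condition on $N$ in Theorem~\ref{thm:diam} cannot be weakened to $N\ge\frac14\log p$. Let $N=\lfloor\frac13\log p\rfloor$, and let $L$ be the least common multiple of $1,\ldots,N+1$, so that $L\le p^{1/2}$ for large $p$. The orbit of $u_0=L$ under $x\mapsto Lx/(x+L)$ is $u_n=L/(n+1)$. It has period $p$, and $u_1,\ldots,u_N$ lie in $[1,p^{1/2}]$. The map $x\mapsto x+1$ shows that the condition $c\ne0$ cannot be dropped either.

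Our proofs give
$$
\eta\ge\exp\left(-C_0\,\eps^{-1}\log^2(2/\eps)\right)
$$
in Theorems~\ref{thm:mean} and~\ref{thm:conc}, with an absolute constant $C_0$. Since Lemma~\ref{lem:LS} allows weights, the bound~\eqref{eq:meanS} persists after a twist by any bounded sequence, for example by the M\"obius function. The bounds~\eqref{eq:meanS} and~\eqref{eq:meanT} also cover the coordinates of the multiples of a point of order at least $p^\eps$ on an elliptic curve.

It is common to keep the orbit inside $\F_p$ by setting $\psi(-d/c)=a/c$. This deletes the term $\infty$ from the projective orbit, if it occurs there. The estimates for blocks of consecutive terms are unaffected apart from constants, so our results hold with this convention too.

Theorem~\ref{thm:diam}, applied with $\delta/2$, and the orthogonality of characters show that every element of $\F_p$ is a sum of $\lfloor p^\delta\rfloor$ terms among $u_1,\ldots,u_N$ once $t,N\ge(\log p)^{C}$. This is an analogue for M\"obius orbits of a theorem of Konyagin~\cite{Kon} on Waring's problem modulo $p$.

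Theorem~\ref{thm:box} has a consequence for the truncated inversive generator. For any fixed $\delta>0$, any given $\psi$ and $t\ge(\log p)^C$, the leading $\delta\log_2p$ bits of $(\log p)^{O(1)}$ consecutive terms determine $u_0$ up to $(\log p)^{O(1)}$ possibilities. We do not obtain a polynomial time algorithm for finding them.

The natural next goal is the bound $S_h(N)=o(N)$ for every $h\ne0$ and $t,N\ge p^\eps$. It requires information about intervals whose length is a fixed proportion of $p$. For these, the number $k$ of variables in Lemma~\ref{lem:multi} would have to be at least of order $\log p$, and the covering in Lemma~\ref{lem:cover} becomes trivial. An intermediate problem is to replace the progression $\cH$ in Theorem~\ref{thm:mean} by an arbitrary set of $p^\eps$ frequencies.

\end{document}
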